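# Semiclassical states under a strong magnetic field: Landau gaps and the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct multi-peak solutions of $-\varepsilon^2\Delta_{A/\varepsilon^2}u+Vu=|u|^{p-2}u$ that concentrate at local minima of a limiting action depending on $V$ and $dA$. The positivity of $V$ required by Di Cosmo and Van Schaftingen is replaced by the invertibility of the limiting operator, so that $-V$ may lie in any gap between Landau levels. The critical Sobolev exponent is allowed. For potentials that are merely nonnegative at infinity in dimension $N\ge3$, the theorem holds when $p>2\frac{N-1}{N-2}$, and we prove that it fails otherwise, even among complex-valued solutions.

## 1. Introduction

Standing waves of a charged self-attracting wave packet whose size is comparable to the magnetic length are described by

$$
-\varepsilon^2\Delta_{A/\varepsilon^2}u+Vu=|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .\tag{$\mathcal P_\varepsilon$}
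$$

Here $\Omega\subseteq\mathbb R^N$ is open, $N\ge2$, $V$ is the electric potential, the one-form $A$ is the magnetic potential and $\Delta_A=(\nabla+\imath A)^2$. With $D_\varepsilon u=\varepsilon Du+\imath Au/\varepsilon$, the action is

$$
\mathcal F_\varepsilon(u)=\frac12\int_\Omega\big(|D_\varepsilon u|^2+V|u|^2\big)\,dx-\frac1p\int_\Omega|u|^p\,dx .
$$

We always assume that $V$ and $A$ are measurable and locally bounded in $\Omega$, that $V$ is bounded from below, that $2<p<\infty$, and that $p\le2^*=\frac{2N}{N-2}$ if $N\ge3$. Scalar products are real, and we set

$$
q=\frac p{p-1},\qquad\theta=\frac12-\frac1p,\qquad s=\frac2{p-2}-\frac{N-2}2\ge0 .
$$

J. Di Cosmo and J. Van Schaftingen [13, theorem 2] found single-peak solutions at the local minima of a concentration function. They assume that $p$ is subcritical, that $V\ge0$, that $V>0$ in the well, and a condition at infinity. S. Fournais and N. Raymond [16] and S. Fournais, L. Le Treust, N. Raymond and J. Van Schaftingen [15] obtained quantitative asymptotics of global minimizers on bounded domains, for subcritical $p$ and positive limiting operators. Limiting groundstates are known to be unique, up to symmetries, for weak fields [5]. Multi-peak solutions were constructed under a mild magnetic field in [10]. Spectral gaps and the critical exponent were studied for fixed $\varepsilon$ by G. Arioli and A. Szulkin [2], and strongly indefinite local concentration is known for Dirac equations [14].

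Let $x$ be a point near which $V$ is continuous and $A$ is of class $C^1$. The *limiting operator* is

$$
L_x=-\Delta_{A_x}+V(x),\qquad A_x(y)=DA(x)[y],
$$

on $H_x=\{w\in L^2(\mathbb R^N;\mathbb C): Dw+\imath A_xw\in L^2\}$. If $\pm\imath b_1,\dots,\pm\imath b_n$, with $b_j>0$, are the nonzero eigenvalues of $dA(x)$, its spectrum is

$$
\Sigma(x)=\begin{cases}\{V(x)+\sum_j(2k_j+1)b_j: k_j=0,1,2,\dots\}&\text{if }2n=N,\\ [V(x)+\sum_jb_j,\infty)&\text{if }2n<N.\end{cases}
$$

In particular $\operatorname{dist}(0,\Sigma(x))$ is continuous in $x$. We call $x$ *nonresonant* if $0\notin\Sigma(x)$. At such a point we define the *concentration function* by

$$
\mathcal C(x)=\theta\,\kappa(x)^{-\frac p{p-2}},\qquad\kappa(x)=\sup\{\langle v,L_x^{-1}v\rangle:\|v\|_{L^q(\mathbb R^N)}=1\}.
$$

When $L_x$ is positive, $1/\kappa(x)$ is by duality its Sobolev constant, so $\mathcal C$ extends the concentration function of [13]. Every nontrivial solution $w\in H_x$ of $L_xw=|w|^{p-2}w$ has action $\theta\int|w|^p\ge\mathcal C(x)$ (lemma 2.1). We call it a *groundstate* if equality holds.

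A *well* is a nonempty bounded open set $\Lambda$ with $\bar\Lambda\subset\Omega$ such that $V$ is continuous and $A$ is $C^1$ near $\bar\Lambda$, all points of $\bar\Lambda$ are nonresonant, and

$$
\inf_\Lambda\mathcal C<\inf_{\partial\Lambda}\mathcal C .
$$

**Theorem 1.** *Let $\Lambda_1,\dots,\Lambda_m$ be wells with disjoint closures. Assume one of the following.*

- (a) *$\Omega$ is bounded.*
- (b) *$N\ge3$, $p>2\frac{N-1}{N-2}$ and $V\ge0$ outside a ball.*
- (c) *$\liminf_{|x|\to\infty}|x|^2V>0$. Alternatively, outside a ball $A$ is $C^1$ and $b=\partial_1A_2-\partial_2A_1\ge0$, and $\liminf_{|x|\to\infty}|x|^2(V+\vartheta b)>0$ for some $\vartheta\in(0,1)$.*
- (d) *$\Omega$ contains the exterior of a ball, on which $A$ is $C^1$, $V$ and $dA$ are bounded and uniformly continuous, and $\inf_x\operatorname{dist}(0,\Sigma(x))>0$.*

*Then for every small $\varepsilon>0$ there exist a finite-action solution $u_\varepsilon$ of $(\mathcal P_\varepsilon)$ and points $x^i_\varepsilon\in\Lambda_i$ such that*

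$$
\lim_{\varepsilon\to0}\mathcal C(x^i_\varepsilon)=\inf_{\Lambda_i}\mathcal C,\qquad\lim_{\varepsilon\to0}\varepsilon^{-N}\mathcal F_\varepsilon(u_\varepsilon)=\sum_{i=1}^m\inf_{\Lambda_i}\mathcal C,
$$

*and, with $C,c>0$ independent of $\varepsilon$,*

$$
|u_\varepsilon(x)|\le C\sum_{i=1}^m\exp\Big(-\frac c\varepsilon\,\frac{|x-x^i_\varepsilon|}{1+|x-x^i_\varepsilon|}\Big).\tag{1.1}
$$

*Every sequence $\varepsilon\to0$ has a subsequence along which $x^i_\varepsilon\to x^i_*\in\Lambda_i$ and $\mathrm e^{\imath A(x^i_\varepsilon)[y]/\varepsilon}(1_{\Lambda_i}u_\varepsilon)(x^i_\varepsilon+\varepsilon y)$ converges in $L^p(\mathbb R^N)$ to a groundstate at $x^i_*$.*

We give two examples not covered by [13, 15, 16].

- Let $N=2$, $dA\ne0$ and $V=-\mu|dA|$, where $\mu>1$ is not an odd integer. By scaling, $\mathcal C=c_\mu|dA|^{2/(p-2)}$. Every well of the field strength thus carries a gap soliton, whose limiting profile has infinite Morse index.
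- Let $p=2^*$ and let $dA\ne0$ be constant. The Sobolev constant $1/\kappa$ is a positive, concave, nondecreasing function of $V>-\sum b_j$. It tends to $0$ at the endpoint, as one sees by spreading a Landau groundstate along the kernel of $dA$. It is therefore strictly increasing near the endpoint, and wells of $V$ in this range are wells of $\mathcal C$.

The bound $p\le2^*$ is the natural one, since the Sobolev constant vanishes beyond it. On bounded domains theorem 1 requires nothing outside the wells except the standing assumptions. Our second result shows that this is false on unbounded domains, and that the range in (b) is exact.

**Theorem 2.** *Let $N\ge3$, $2<p\le2\frac{N-1}{N-2}$, $\Omega=\mathbb R^N$ and $A=0$. There is a nonnegative $V\in C^1_c(\mathbb R^N)$ for which $\Lambda=B_1$ is a well, but there are no $\varepsilon_n\to0$, points $x_n\in\Lambda$ and complex-valued solutions $u_n$ of $(\mathcal P_{\varepsilon_n})$, with $Du_n\in L^2$ and $u_n\in L^p$, such that*

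$$
\varepsilon_n^{-N}\mathcal F_{\varepsilon_n}(u_n)\to\inf_\Lambda\mathcal C,\qquad\lim_{R\to\infty}\limsup_{n\to\infty}\|u_n\|_{L^\infty(\mathbb R^N\setminus B_{R\varepsilon_n}(x_n))}=0 .
$$

For positive solutions this threshold is known [19]; theorem 2 assumes neither a sign nor a rate of decay. In [13] the counterpart of (b) is printed as $\frac1p<1-\frac2N$, which is the condition of [19] for the nonlinearity $u^p$. Theorem 2 shows that it must be read with $p-1$ in place of $p$. With this reading, theorem 1 contains [13, theorem 2], after slightly shrinking the well.

The main difficulty in theorem 1 is that the linear operator has no sign, so comparison principles give no decay. It may also have a kernel, or arbitrarily small eigenvalues, produced by the boundary or by the region outside the wells. We show that there are only polynomially many such modes and that they are exponentially small in the wells. In the dual formulation, changing the sign of the unknown outside the wells is then a symmetry up to an exponentially small error. This is enough for a Borsuk–Ulam argument.

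Several ingredients are borrowed. The dual method in a spectral gap goes back to S. Alama and Y. Y. Li [1]. Penalization is due to M. del Pino and P. Felmer [12], and in nonlocal form to J. Byeon and Z.-Q. Wang [9]. The deformation is localized as in [8], and the use of an approximate symmetry is in the spirit of [4]. Lemma 3.1 is a low-regularity form of a known localization of the spectrum (see [18]), and lemma 3.2 is a Combes–Thomas estimate [11].

We do not treat resonant wells or other critical points of $\mathcal C$. Assumptions (a)–(d) are used only through the estimate (3.3), which we do not claim to be necessary.

## 2. Properties of the limiting problem

By the spectral theorem, $L_x:H_x\to H_x^*$ is invertible at nonresonant points, with a bound depending only on $|V(x)|$ and $\operatorname{dist}(0,\Sigma(x))$. Thus $\kappa(x)<\infty$. Taking $v=L_x\varphi$ with a concentrated test function $\varphi$ shows that $\kappa(x)>0$. When $N\ge3$, we denote by $S$ the best constant in $S\|w\|_{2^*}^2\le\|Dw\|_2^2$.

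**Lemma 2.1** (Properties of the concentration function).

1. *$\mathcal C$ is upper semicontinuous.*
2. *If $w\in H_x\setminus\{0\}$ and $L_xw=a|w|^{p-2}w$ with $0\le a\le1$, then $\theta\int a|w|^p\ge\mathcal C(x)$.*
3. *If $p=2^*$, then $\mathcal C\le\theta S^{N/2}$.*

*Proof.* Let $x_n\to x$ and $v\in L^q$. The functions $L_{x_n}^{-1}v$ are bounded in $H_{x_n}$. Any weak limit in $L^p$ belongs to $H_x$ and solves $L_xw=v$. Hence $\kappa$ is a supremum of continuous functions, which gives (1).

For (2), the function $v=a|w|^{p-2}w$ is nonzero and

$$
\int a|w|^p=\langle v,L_x^{-1}v\rangle\le\kappa(x)\|v\|_q^2\le\kappa(x)\Big(\int a|w|^p\Big)^{2/q}.
$$

For (3), take $v=L_x(\varphi(t\,\cdot))$ with $\varphi\in C_c^\infty$ and let $t\to\infty$. This gives $\kappa(x)\ge\|D\varphi\|_2^2/\|\Delta\varphi\|_q^2$. Along truncations of a Sobolev optimizer, this quotient tends to $1/S$. ∎

We write $c_i=\inf_{\Lambda_i}\mathcal C$. By (3) and the definition of a well,

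$$
c_i<\theta S^{N/2}\qquad\text{if }p=2^*.\tag{2.1}
$$

This is the compactness threshold of H. Brezis and L. Nirenberg [7], which we use in the following form.

**Lemma 2.2** (Local compactness at the critical exponent). *Let $p=2^*$ and let $G\subset\mathbb R^N$ be open. Assume that $w_n\rightharpoonup w$ in $H^1_{\rm loc}(G)$, that the continuous potentials $A_n$ and $V_n$ converge locally uniformly, and that*

$$
-\Delta_{A_n}w_n+V_nw_n-W_nw_n\to0\ \text{ in }H^{-1}_{\rm loc}(G),\qquad\limsup_{n\to\infty}\int_G|W_n|^{N/2}<S^{N/2}.
$$

*Then $w_n\to w$ in $L^p_{\rm loc}(G)$.*

*Proof.* Let $\xi\in C_c^\infty(G;\mathbb R)$ and $r_n=\xi(w_n-w)$. Testing with $\xi r_n$ and using Rellich's theorem gives

$$
S\|r_n\|_p^2\le\|Dr_n\|_2^2\le\|W_n\|_{N/2}\big(\|r_n\|_p^2+\|\xi wr_n\|_{p/2}\big)+o(1).
$$

Since $|r_n|^{p/2}\rightharpoonup0$ in $L^2$, the last norm tends to $0$. Hence $\|r_n\|_p\to0$. ∎

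We also recall the Brezis–Kato–Moser estimate (see [6]). Consider a family of nonnegative $w\in H^1(B_1)$ satisfying $-\Delta w\le(C_0+w^{p-2})w$, with $w^p$ bounded and equi-integrable in $L^1(B_1)$. Then, uniformly over the family,

$$
\|w\|_{L^\infty(B_{1/2})}\le C\|w\|_{L^p(B_1)}.\tag{2.2}
$$

## 3. Properties of the linear operator

### 3.1. Notation

In sections 3–6, $\varepsilon$ is small, and **integrals and Lebesgue norms over subsets of $\Omega$ are taken with respect to $\varepsilon^{-N}dx$**. Constants $C,c$ do not depend on $\varepsilon$. We write $X\lesssim Y$ when $X\le\varepsilon^{-k}Y$ for some $k$ independent of $\varepsilon$. The open $t$-neighbourhood of a set $G$ is $G^t$.

Let $\mathcal H$ be the completion of $C_c^\infty(\Omega;\mathbb C)$ for the norm

$$
\|u\|^2=\int|D_\varepsilon u|^2+(|V|+\langle x\rangle^{-2})|u|^2,\qquad\langle x\rangle=(1+|x|^2)^{1/2}.
$$

Its dual norm is $\|\cdot\|_*$ and its Riesz map is $J:\mathcal H\to\mathcal H^*$. We define $L:\mathcal H\to\mathcal H^*$ by $\langle Lu,\varphi\rangle=\int(D_\varepsilon u|D_\varepsilon\varphi)+V(u|\varphi)$. For a real Lipschitz function $\psi$ that is constant outside a ball,

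$$
\langle L(\psi u)-\psi Lu,\varphi\rangle=\varepsilon\int(uD\psi|D_\varepsilon\varphi)-(D_\varepsilon u|\varphi D\psi),\tag{3.1}
$$

and the same identity holds for $J$. If $\psi$ is smooth and fixed, an integration by parts bounds the dual norm of this commutator by $C\|u\|_{L^2(\operatorname{supp}D\psi)}$.

Set $\rho=\langle x\rangle^s$ and $\rho_n=\min(\langle x\rangle,n)^s$. The diamagnetic and Sobolev inequalities give $\|u\|_{L^p(\Omega\cap B_R)}\le C_R\|u\|$. We apply them on dyadic annuli, use $s(p-2)=N-p\frac{N-2}2$, and sum. This gives the first inequality below, and the second follows by duality:

$$
\int\rho^{2-p}|u|^p\lesssim\|u\|^p,\qquad\|v\|_*^q\lesssim\int\rho^{2-q}|v|^q.\tag{3.2}
$$

Let $\Lambda=\bigcup_i\Lambda_i$. We fix a bounded open set $U\supset\bar\Lambda$ such that, near $\bar U\subset\Omega$, $V$ is continuous, $A$ is $C^1$ and all points are nonresonant.

### 3.2. Estimates in nonresonant regions

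We write $[u]^2=\int|D_\varepsilon u|^2+|u|^2$.

**Lemma 3.1** (Local invertibility). *Assume that on $G^\delta\subset\Omega$ the form $A$ is $C^1$, $V$ and $dA$ are bounded and uniformly continuous, and $\operatorname{dist}(0,\Sigma(x))\ge\delta>0$. For every $u\in\mathcal H$ with compact support in $\bar G$, there is $\varphi\in\mathcal H$ supported in $G^\delta$ such that*

$$
[\varphi]\le C[u],\qquad\langle Lu,\varphi\rangle\ge[u]^2 .
$$

*In particular $\|u\|\le C\|Lu\|_*$.*

*Proof.* For $h\ge1$, take a partition $\sum\chi_j^2=1$ with bounded overlap, $\operatorname{supp}\chi_j\subset B_{h\varepsilon}(y_j)$ and $\varepsilon|D\chi_j|\le C/h$. Consider a ball that meets $\bar G$. In the radial gauge centred at $y_j$, the form $A/\varepsilon$ differs on $B_{2h\varepsilon}(y_j)$ from $dA(y_j)[x-y_j]/(2\varepsilon)$ by at most $Ch$ times the oscillation of $dA$ on this ball.

For fixed $h$, the form of $L$ on this ball is therefore, after rescaling and a change of gauge, within $o(1)$ of that of $L_{y_j}$, uniformly in $j$. The invertibility of $L_{y_j}$ provides a test function for $\chi_ju$, which we cut off between the radii $h\varepsilon$ and $2h\varepsilon$. We obtain $\varphi_j$ with

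$$
[\varphi_j]\le C[\chi_ju],\qquad\langle L(\chi_ju),\varphi_j\rangle\ge2[\chi_ju]^2,
$$

where $C$ is independent of $h$. We have $[u]^2\le\sum[\chi_ju]^2\le C[u]^2$. By (3.1), $\varphi=\sum\chi_j\varphi_j$ satisfies $[\varphi]\le C[u]$ and $\langle Lu,\varphi\rangle\ge(2-C/h)[u]^2$. It remains to fix $h$ large. ∎

**Lemma 3.2** (Exponential decay). *There is $\gamma>0$ with the following property. Let $G\subset U$ be open and set*

$$
\psi_G=\exp\big(\gamma\operatorname{dist}(\cdot,\mathbb R^N\setminus G)/\varepsilon\big)-1 .
$$

*If $u\in\mathcal H$ satisfies $Lu=\lambda Ju+Wu+f$ in $G$, with $f\in\mathcal H^*$ and $|\lambda|+\|W\|_{L^{p/(p-2)}(G)}\le\gamma$, then*

$$
\|\psi_Gu\|+\|\psi_GJu\|_*\le C(\|u\|+\|\psi_Gf\|_*),
$$

*with $C$ independent of $G$.*

*Proof.* Write $\psi=\psi_G$. Since $\varepsilon|D\psi|\le\gamma(\psi+1)1_G$, the commutators (3.1) for $L$ and $J$ have dual norm at most $C\gamma(\|\psi u\|+\|u\|)$. Hence $\|\psi Ju\|_*\le C(\|\psi u\|+\|u\|)$. By Hölder's inequality, $\|\psi Wu\|_*\le C\gamma\|\psi u\|$. Lemma 3.1 now gives

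$$
\|\psi u\|\le C\|\psi f\|_*+C\gamma(\|\psi u\|+\|u\|),
$$

and we take $\gamma$ small. ∎

### 3.3. Estimates at infinity

**Lemma 3.3** (Invertibility at infinity). *Under any of (a)–(d) there is $R_0$ such that, uniformly in $n\ge1$ and $u\in C_c^\infty(\Omega\setminus\bar B_{R_0})$,*

$$
\|\rho_nu\|\lesssim\|\rho_nLu\|_* .\tag{3.3}
$$

*Proof.* Under (a) the statement is void. Let $w=\rho_nu$. Since $|D\rho_n|\le s\rho_n/|x|$,

$$
\langle\rho_nLu,w\rangle\ge\langle Lw,w\rangle-\varepsilon^2s^2\int\frac{|w|^2}{|x|^2}.
$$

Under (b) we have $s<\frac{N-2}2$. By the diamagnetic and Hardy inequalities, the right-hand side is at least $c\varepsilon^2\|w\|^2$.

Under (c) we have $\langle Lw,w\rangle\ge c\|w\|^2$, and the conclusion follows in the same way. In the magnetic case, this coercivity comes from $\int|D_\varepsilon w|^2\ge\int b|w|^2$ and $|V|\le(V+\vartheta b)+\vartheta b$.

Under (d), lemma 3.1 and (3.1) give $[w]\le C\|\rho_nLu\|_*+C\varepsilon[w]$, and $\|w\|\le C[w]$. ∎

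We enlarge $R_0$ so that $\bar U\subset B_{R_0}$, and we set $B=\Omega\cap B_{R_0+2}$.

**Lemma 3.4** (Global and exterior estimates). *For every $u\in\mathcal H$,*

$$
\|u\|\lesssim\|Lu\|_*+\|u\|_{L^2(B)}.\tag{3.4}
$$

*Moreover, there is $\ell>0$ such that whenever $Lu=v$ with $\int\rho^2|v|^q<\infty$,*

$$
\int_{\Omega\setminus B}\rho^2|u|^p\le\varepsilon^{-\ell}\bigg(\Big(\int_{\Omega\setminus U}\rho^2|v|^q\Big)^{p/q}+\int_{B\setminus U}|u|^p\bigg).\tag{3.5}
$$

*Proof.* Let $\zeta$ be smooth, equal to $0$ on $B_{R_0+1}$ and to $1$ outside $B_{R_0+2}$. By density, (3.3) applies to $\zeta u$, so

$$
\|\rho_n\zeta u\|\lesssim\|\rho_n\zeta Lu\|_*+\|u\|_{L^2(B\setminus U)}.
$$

Using (3.2) on both sides and letting $n\to\infty$ gives (3.5). For (3.4), take $n=1$ and note that $w=(1-\zeta)u$ satisfies $\|w\|^2\le\langle Lw,w\rangle+C\|w\|_2^2$, because $V$ is bounded from below. ∎

### 3.4. Inversion up to small eigenvalues

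Let $E$ be the spectral subspace of the bounded self-adjoint operator $J^{-1}L$ for the interval $[-\varepsilon^k,\varepsilon^k]$. We fix $k\ge1$ so large that (3.4) gives

$$
\|z\|\lesssim\|z\|_{L^2(B)}\qquad(z\in E).\tag{3.6}
$$

Let $\Pi$ be the orthogonal projection onto $E$, and set

$$
K=(J^{-1}L|_{E^\perp})^{-1}(1-\Pi)J^{-1}:\mathcal H^*\to\mathcal H .
$$

This operator is symmetric, $\|K\|\lesssim1$ and $KL=1-\Pi$.

**Proposition 3.5** (Number and location of the small modes). *One has $d:=\dim_{\mathbb R}E\lesssim1$. If $G\subset U$ is open, $z\in E$, and $f\in\mathcal H^*$ vanishes in $G$, then*

$$
\|\psi_Gz\|\lesssim\|z\|,\qquad\|\psi_GKf\|\lesssim\|f\|_* .\tag{3.7}
$$

*If $v\in L^q(\Lambda)$ is extended by $0$, then*

$$
\|Kv\|\le C\|v\|_q,\qquad\|LKv-v\|_*\le C\mathrm e^{-c/\varepsilon}\|v\|_q.\tag{3.8}
$$

*Proof.* Take $\chi\in C_c^\infty(B_{R_0+3})$ equal to $1$ on $B$. By (3.6), the map $z\mapsto\chi z$ is injective on $E$, and $\|D_\varepsilon(\chi z)\|_2\lesssim\|\chi z\|_2$. By the min-max principle, $d$ is at most twice the number of Dirichlet eigenvalues of $-\Delta_{A/\varepsilon^2}$ on $\Omega\cap B_{R_0+3}$ below some $\mu\lesssim1$. The magnetic Dirichlet heat kernel is dominated by the free one (see [17]). Taking its trace at time $1/\mu$ gives $d\le C\mu^{N/2}$.

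Let $(e_j)$ be an orthonormal basis of $E$ with $Le_j=\lambda_jJe_j$. Then

$$
LKf=f-\sum_{j=1}^d\langle f,e_j\rangle Je_j.\tag{3.9}
$$

Lemma 3.2 gives $\|\psi_Ge_j\|+\|\psi_GJe_j\|_*\le C$, hence the first estimate in (3.7). Applying lemma 3.2 to (3.9) gives the second.

Let $v\in L^q(\Lambda)$ with $\|v\|_q=1$. By (3.7) with $G=U$, each $\langle v,e_j\rangle$ is exponentially small, which proves the second estimate in (3.8). Take now $\chi\in C_c^\infty(U)$ equal to $1$ near $\bar\Lambda$. By (3.7) with $G=U\setminus\bar\Lambda$, the function $Kv$ is exponentially small in $L^2(\operatorname{supp}D\chi)$. Thus $L(\chi Kv)=v+f$ with $\|f\|_*$ exponentially small. Lemma 3.1 gives $\|\chi Kv\|\le C$. We conclude by the identity $Kv=(1-\Pi)(\chi Kv)-Kf$. ∎

## 4. Asymptotics in a well

For $x\in\bar\Lambda$ we set $\mathcal R_xu(y)=\mathrm e^{\imath A(x)[y]/\varepsilon}u(x+\varepsilon y)$. This rescaling turns $\varepsilon^{-N}dx$ into $dy$. It turns $L$ into the operator with potentials $(A(x+\varepsilon y)-A(x))/\varepsilon$ and $V(x+\varepsilon y)$. When $\varepsilon\to0$ and $x\to x_*$, these converge locally uniformly to $A_{x_*}$ and $V(x_*)$. Bounded sequences in $\mathcal H$ thus have rescaled subsequences converging weakly in $H^1_{\rm loc}$ to elements of $H_{x_*}$.

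We define

$$
\kappa_i=\sup\{\langle v,Kv\rangle:v\in L^q(\Lambda_i),\ \|v\|_q=1\},\qquad t_i=\kappa_i^{-1/(2-q)},\qquad c_\varepsilon=\theta\sum_{i=1}^mt_i^q .
$$

The function $\tau\mapsto\tau^q/q-\kappa_i\tau^2/2$ attains its maximum $\theta t_i^q$ at $t_i$, with second derivative $(q-2)\kappa_i$.

**Proposition 4.1** (Upper bound on the action). *One has $c\le t_i\le C$ and $\limsup_{\varepsilon\to0}\theta t_i^q\le c_i$.*

*Proof.* By (3.8), $\kappa_i\le C$. Let $x\in\Lambda_i$, $v_*\in C_c(\mathbb R^N)$ and $v=\mathcal R_x^{-1}v_*$. By (3.8), $\mathcal R_xKv\rightharpoonup L_x^{-1}v_*$ locally, so $\langle v,Kv\rangle\to\langle v_*,L_x^{-1}v_*\rangle$. Hence $\liminf\kappa_i\ge\kappa(x)$. We conclude since $t_i^q=\kappa_i^{-p/(p-2)}$. ∎

**Proposition 4.2** (Concentration of almost solutions). *Let $\varepsilon_n\to0$, $v_n\in L^q(\Lambda_i)$ and $w_n=Kv_n$ satisfy*

$$
\big\||v_n|^{q-2}v_n-w_n\big\|_{L^p(\Lambda_i)}\to0,\qquad\liminf\|v_n\|_q>0,\qquad\limsup\theta\|v_n\|_q^q\le c_i .
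$$

*Let $x_n\in\bar\Lambda_i$ maximize $x\mapsto\|w_n\|_{L^p(B_{\varepsilon_n}(x))}$. Along a subsequence, $x_n\to x_*\in\Lambda_i$ with $\mathcal C(x_*)=c_i$, and $\mathcal R_{x_n}(|v_n|^{q-2}v_n)$ converges in $L^p(\mathbb R^N)$ to a groundstate at $x_*$. All such limits $x_*$ lie in a fixed compact subset of $\Lambda_i$.*

*Proof.* By (3.8), $\|w_n\|\le C$ and $\|Lw_n-1_{\Lambda_i}|w_n|^{p-2}w_n\|_*\to0$. Covering $\Lambda_i$ by balls of radius $\varepsilon_n$ centred in $\Lambda_i$ with bounded overlap, we get

$$
c\le\int_{\Lambda_i}|w_n|^p\le C\|w_n\|_{L^p(B_{\varepsilon_n}(x_n))}^{p-2}\|w_n\|^2 .
$$

Along a subsequence, $x_n\to x_*\in\bar\Lambda_i$, $\mathcal R_{x_n}w_n\rightharpoonup w\in H_{x_*}$, and the rescaled indicator functions of $\Lambda_i$ converge weakly-$*$ to some $a$ with $0\le a\le1$.

The convergence to $w$ is strong in $L^p_{\rm loc}$. This follows from Rellich's theorem in the subcritical case, and from lemma 2.2 and (2.1) in the critical case. Hence $w\ne0$ and $L_{x_*}w=a|w|^{p-2}w$. By lemma 2.1,

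$$
\mathcal C(x_*)\le\theta\int a|w|^p\le\liminf\theta\int_{\Lambda_i}|w_n|^p\le\limsup\theta\int_{\Lambda_i}|w_n|^p\le c_i .
$$

Thus $x_*\notin\partial\Lambda_i$, so $a=1$ and equality holds throughout. Convergence of the norms gives the convergence in $L^p(\mathbb R^N)$.

We have shown in particular that $\theta\|v_n\|_q^q\to c_i$. A diagonal sequence extracted from sequences as in the statement therefore satisfies the same assumptions. The set of all limits $x_*$ is thus closed, and it is contained in $\Lambda_i$. ∎

We fix $r>0$ such that the sets $\Lambda_i^{3r}$ are disjoint and contained in $U$, and all the limits $x_*$ are at distance at least $3r$ from $\partial\Lambda$.

## 5. Construction of solutions to a penalized problem

### 5.1. Definition of the penalized problem

Let $\nu=\varepsilon^{\ell+1}$ if $s>0$, with $\ell$ as in (3.5), and let $\nu=0$ if $s=0$. Set

$$
\sigma=\mathrm e^{-\gamma r/(4\varepsilon)},\qquad\Gamma=\Lambda^r\setminus\Lambda,\qquad\omega=\sigma^{-6}1_\Gamma+\nu\rho^21_{\Omega\setminus\Lambda}.
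$$

Then $\omega=0$ on $\Lambda$ and $\omega\le1$ on $B\setminus\Lambda^r$. Let $X$ be the space with norm $\|v\|_X^q=\int(1+\omega)|v|^q$. By (3.2), $\|v\|_*\lesssim\|v\|_X$.

We write $v_i=1_{\Lambda_i}v$ and $v_0=1_{\Omega\setminus\Lambda}v$, and we equip $Y=X\times E$ with the norm $\sum_{i=0}^m\|v_i\|_X+\|z\|$. Choose a convex $\phi\in C^1([0,\infty))$ with $\phi=0$ on $[0,\sigma]$ and $\phi'=1$ on $[2\sigma,\infty)$. The *penalized functional* $\mathcal G\in C^1(Y)$ is

$$
\mathcal G(v,z)=\frac1q\int|v|^q+\frac1q\,\phi\Big(\int\omega|v|^q\Big)-\frac12\langle v,Kv\rangle-\langle v,z\rangle+\frac12\langle Lz,z\rangle .
$$

By (3.9), its critical points correspond to solutions of

$$
u=Kv+z,\qquad Lu=v,\qquad(1+\lambda\omega)|v|^{q-2}v=u,\tag{$\mathcal Q_\varepsilon$}
$$

with $\lambda=\phi'(\int\omega|v|^q)$. When $\lambda=0$, $u$ solves $(\mathcal P_\varepsilon)$.

**Proposition 5.1** (Existence for the penalized problem). *There exist $(v,z)\in Y$ and $\lambda\in[0,1]$ satisfying $(\mathcal Q_\varepsilon)$, $\|z\|\le1$ and*

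$$
\sum_{i=1}^m\big|\|v_i\|_q-t_i\big|+\|v_0\|_X^q\le C\sigma.\tag{5.1}
$$

*Moreover, either $\lambda=0$ or $\int\omega|v|^q\ge\sigma$.*

We first study the geometry of $\mathcal G$.

### 5.2. Approximate symmetry and localization

**Lemma 5.2** (Smallness of the coupling). *If $w\in X$ vanishes on $\Lambda_i$ and $z\in E$, then*

$$
\|Kw+z\|_{L^p(\Lambda_i)}\le\sigma^2(\|w\|_X+\|z\|).
$$

*Proof.* We have $\|1_\Gamma w\|_q\le\sigma^3\|w\|_X$ and $\|K\|\lesssim1$. The remainder $w-1_\Gamma w$ vanishes in $G=\Lambda_i^r$, and $\psi_G\ge\sigma^{-4}-1$ on $\Lambda_i$. We conclude by (3.7). ∎

Define

$$
\mathcal D(v,z)=\sum_{i=1}^m\big|\|v_i\|_q-t_i\big|+\|v_0\|_X+\|z\|,\qquad T(v,z)=(v-2v_0,-z).
$$

The function $\mathcal D$ is $1$-Lipschitz and invariant under the involution $T$. Since $q<2$, we can take $\eta\le\varepsilon$ to be a fixed power of $\varepsilon$ such that $\frac12\langle w,Kw\rangle\le\frac1q\|w\|_X^q$ whenever $\|w\|_X\le\eta$.

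Let $y=(v,z)$ satisfy $\mathcal D(y)\le\eta$. By lemma 5.2,

$$
|\mathcal G(Ty)-\mathcal G(y)|=2\Big|\sum_{i=1}^m\langle v_i,Kv_0+z\rangle\Big|\le C\sigma^2.\tag{5.2}
$$

If moreover $z=0$ and $\|v_i\|_q=t_i$ for $1\le i\le m$, then lemma 5.2 and the inequality $\phi(t)\ge t-2\sigma$ give

$$
\mathcal G(y)\ge c_\varepsilon+\frac1q\|v_0\|_X^q-\frac12\langle v_0,Kv_0\rangle-\frac{2\sigma}q-C\sigma^2\ge c_\varepsilon-2\sigma.\tag{5.3}
$$

**Lemma 5.3** (Localization of almost critical points). *If $\mathcal D(y)\le\eta$, $\mathcal G(y)\le c_\varepsilon+\sigma$ and $g=\|\mathcal G'(y)\|\le1$, then*

$$
\sum_{i=1}^m\big|\|v_i\|_q-t_i\big|+\|v_0\|_X^q\le C(\sigma+g),\qquad\mathcal D(y)^p\lesssim\sigma+g .
$$

*Proof.* For $1\le i\le m$ we have $c\le\|v_i\|_q\le C$. Testing $\mathcal G'(y)$ with $(v_i,0)$ and using lemma 5.2 gives $\|v_i\|_q^q\le\kappa_i\|v_i\|_q^2+C(g+\sigma^2)$. Hence

$$
\|v_i\|_q^q\ge t_i^q-C(g+\sigma^2).
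$$

On the other hand, since $\phi(t)\ge t-2\sigma$, $\phi'\le1$ and $\theta=\frac1q-\frac12$,

$$
\theta\|v\|_X^q-2\sigma\le\mathcal G(y)-\tfrac12\langle\mathcal G'(y),y\rangle\le\theta\sum_{i=1}^mt_i^q+\sigma+Cg .
$$

These two inequalities give the first assertion.

By (3.7), $\|z\|_{L^2(\Lambda^r)}\le\sigma\|z\|$. Thus (3.6) gives $\|z\|\lesssim\|z\|_{L^p(B\setminus\Lambda^r)}$. Testing $\mathcal G'(y)$ with functions supported in $B\setminus\Lambda^r$, where $\omega\le1$, we obtain

$$
\|z\|_{L^p(B\setminus\Lambda^r)}\le2\|v_0\|_q^{q-1}+\|Kv\|_{L^p(B\setminus\Lambda^r)}+2g .
$$

Here $\|Kv_0\|\lesssim\|v_0\|_X$. For $i\ge1$, lemma 5.2 and the symmetry of $K$ give $\|Kv_i\|_{L^p(B\setminus\Lambda^r)}\le C\sigma^2$. Hence $\|z\|\lesssim(\sigma+g)^{1/p}$, and the second assertion follows. ∎

### 5.3. Existence of solutions to the penalized problem

**Lemma 5.4** (Borsuk–Ulam theorem with parameters). *Let $Q\subset\mathbb R^m$ be a closed ball with centre $t$, and let $(f_1,f_2):Q\times\mathbb S^d\to\mathbb R^m\times\mathbb R^d$ be continuous. Assume that $f_1$ is even and $f_2$ is odd in the second variable, and that $f_1(\tau,\xi)=\tau-t$ for $\tau\in\partial Q$. Then $(f_1,f_2)$ has a zero.*

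*Proof.* The map is a section of a vector bundle of rank $m+d$ over $Q\times\mathbb{RP}^d$. The linear homotopy to the section $(\tau-t,\xi_1,\dots,\xi_d)$ has no zero on the boundary. The latter section has exactly one zero, which is transversal. We conclude by homotopy invariance of the intersection number modulo $2$ with the zero section. ∎

**Lemma 5.5** (Existence of a Palais–Smale sequence). *One has $\inf_Z\|\mathcal G'\|=0$, where*

$$
Z=\{y\in Y:\mathcal D(y)\le\eta,\ c_\varepsilon-4\sigma\le\mathcal G(y)\le c_\varepsilon+\sigma\}.
$$

*Proof.* Assume that $\|\mathcal G'\|\ge\alpha>0$ on $Z$, where $\alpha$ may depend on $\varepsilon$. Take a locally Lipschitz pseudo-gradient field $P$ on $\{\mathcal G'\ne0\}$ with $\|P\|\le1$ and $\langle\mathcal G',P\rangle\ge\frac12\|\mathcal G'\|$. Let $\beta:Y\to[0,1]$ be locally Lipschitz, zero outside $Z$, and equal to $1$ on

$$
\{\mathcal D\le\tfrac34\eta,\ c_\varepsilon-3\sigma\le\mathcal G\le c_\varepsilon+\tfrac12\sigma\}.
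$$

The flow $(\Theta_\varsigma)_{\varsigma\ge0}$ of $-\beta P$ is global and preserves $\{\mathcal D\le\eta\}$. Along it, $\frac{d}{d\varsigma}\mathcal G\le-\frac12\|\mathcal G'\|\,\|\dot y\|$. Set $\varsigma_*=8\sigma/\alpha$.

*Step 1: the initial family.* Choose $\bar v_i\in L^q(\Lambda_i)$ of norm $1$ with $\langle\bar v_i,K\bar v_i\rangle\ge\kappa_i-\sigma^2$. Let $Q$ be the closed ball with centre $t=(t_1,\dots,t_m)$ and radius $\eta/(2m)$, and set $H_0(\tau)=(\sum\tau_i\bar v_i,0)$ for $\tau\in Q$. Then $TH_0=H_0$ and $\mathcal D(H_0)\le\eta/2$. By lemma 5.2,

$$
\mathcal G(H_0(\tau))\le c_\varepsilon-c|\tau-t|^2+C\sigma^2 .
$$

In particular $H_0(\partial Q)$ does not meet $Z$, so its points are fixed by the flow.

*Step 2: broken trajectories.* Start at a point of $H_0(Q)$ and follow the flow, applying $T$ at no more than $2(d+1)$ moments. Since $d\lesssim1$, (5.2) shows that the jumps of $\mathcal G$ have total size at most $\sigma/4$. Thus $\mathcal G\le c_\varepsilon+\sigma/2$ throughout. The flow is stationary below the level $c_\varepsilon-4\sigma$, so the total decrease of $\mathcal G$ along the flow segments is at most $5\sigma$.

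By lemma 5.3, $\|\mathcal G'\|\ge\sqrt\sigma$ on $Z\cap\{\mathcal D\ge\eta/2\}$. Reaching $\mathcal D=3\eta/4$ would therefore require a decrease of at least $\eta\sqrt\sigma/8>5\sigma$. So $\mathcal D<3\eta/4$ throughout.

A flow segment of duration $\varsigma_*$ must then reach $\{\mathcal G\le c_\varepsilon-3\sigma\}$. Otherwise $\beta=1$ along it, and $\mathcal G$ would decrease by $\alpha\varsigma_*/2=4\sigma$, which is absurd. Every broken trajectory containing such a segment thus ends in $\{\mathcal G<c_\varepsilon-2\sigma\}$.

*Step 3: an equivariant family.* For $1\le j\le d+1$, define $H_j:Q\times[-1,1]^j\to Y$ by

$$
H_j(\tau,\xi',\xi_j)=\begin{cases}\Theta_{\xi_j\varsigma_*}H_{j-1}(\tau,\xi')&\text{if }\xi_j\ge0,\\ T\,\Theta_{-\xi_j\varsigma_*}\,TH_{j-1}(\tau,\xi')&\text{if }\xi_j\le0.\end{cases}
$$

These maps are continuous. By induction, $H_j(\tau,-\xi)=TH_j(\tau,\xi)$, and $H_j(\tau,\xi)=H_0(\tau)$ for $\tau\in\partial Q$. By step 2,

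$$
\mathcal G\circ H_{d+1}<c_\varepsilon-2\sigma\qquad\text{on }Q\times\partial[-1,1]^{d+1}.
$$

Write $H_{d+1}=(v,z)$ and identify $\partial[-1,1]^{d+1}$ radially with $\mathbb S^d$. Lemma 5.4 applies to $f_1=(\|v_i\|_q-t_i)_{1\le i\le m}$ and $f_2=z$. At a common zero, (5.3) gives a contradiction. ∎

*Proof of proposition 5.1.* Keep $\varepsilon$ fixed, and take $(v^n,z^n)\in Z$ with $\mathcal G'(v^n,z^n)\to0$. Set

$$
u^n=Kv^n+z^n,\qquad\lambda_n=\phi'\Big(\int\omega|v^n|^q\Big),\qquad\tilde u^n=(1+\lambda_n\omega)|v^n|^{q-2}v^n .
$$

Then $\tilde u^n-u^n\to0$ in $X^*=L^p((1+\omega)^{1-p})$. By (3.9),

$$
Lu^n-v^n=\sum_j\langle Lz^n-v^n,e_j\rangle Je_j\to0\quad\text{in }\mathcal H^* .
$$

Along a subsequence, $v^n\rightharpoonup v$ in $X$, $z^n\to z$, $\lambda_n\to\lambda$, and $u^n\rightharpoonup u$ in $\mathcal H$. We may assume that $u^n$ and $\tilde u^n$ converge to $u$ almost everywhere. Then $v^n\to v$ almost everywhere, and $(\mathcal Q_\varepsilon)$ holds.

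If $s>0$, the embedding $\mathcal H\subset X^*$ is compact. This follows from the diamagnetic inequality, Rellich's theorem and (3.2), since $\rho^{2-2p}=o(\rho^{2-p})$ at infinity. Thus $\tilde u^n\to u$ in $X^*$. Consequently $v^n\to v$ in $L^q(\Lambda)$, and also in $X$ if $\lambda>0$.

If $s=0$, write $v^n=W_n\tilde u^n$ with $0\le W_n\le|v^n|^{2-q}$. By lemma 5.3, proposition 4.1 and (2.1),

$$
\limsup_{n\to\infty}\int_{\Lambda_i^{2r}}W_n^{N/2}\le t_i^q+C\sigma<S^{N/2}.
$$

After rescaling, lemma 2.2 gives $u^n\to u$ in $L^p(\Lambda^r)$. Hence $v^n\to v$ in $L^q(\Lambda^r)$. In this case $\omega$ vanishes outside $\Lambda^r$.

In both cases, $\lambda>0$ implies $\lambda=\phi'(\int\omega|v|^q)$ and so $\int\omega|v|^q\ge\sigma$. The estimate (5.1) follows from lemma 5.3 and Fatou's lemma. ∎

## 6. Proof of the concentration theorem

*Proof of theorem 1.* Let $u,v,z,\lambda$ be given by proposition 5.1. By (3.8) and (5.1), $\|u\|\le C$. By lemma 5.2,

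$$
\big\||v_i|^{q-2}v_i-Kv_i\big\|_{L^p(\Lambda_i)}\le C\sigma^2 .
$$

In view of (5.1) and proposition 4.1, proposition 4.2 applies to $v_i$ along every sequence $\varepsilon\to0$. It provides the points $x^i_\varepsilon$ and the convergence of the rescaled functions $1_{\Lambda_i}u$. For small $\varepsilon$ we have $x^i_\varepsilon\in\Lambda_i$ and $\operatorname{dist}(x^i_\varepsilon,\partial\Lambda_i)\ge2r$. By upper semicontinuity, $\mathcal C(x^i_\varepsilon)\to c_i$.

We now prove that $\lambda=0$. We have $|v|^q\le|u|^p$, and $Lu=Wu$ with $0\le W\le|v|^{2-q}$. Set $G=U\setminus\bigcup_i\bar B_{R\varepsilon}(x^i_\varepsilon)$. By the convergence of the profiles and (5.1), we can fix $R$ such that $\|W\|_{L^{p/(p-2)}(G)}\le\gamma$ for all small $\varepsilon$. Lemma 3.2 yields

$$
\|\psi_Gu\|_p\le C.\tag{6.1}
$$

Since $\psi_G\ge\sigma^{-4}-1$ on $\Gamma$,

$$
\sigma^{-6}\int_\Gamma|v|^q\le C\sigma^{4p-6}\le C\sigma^2 .
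$$

If $s>0$, we must also estimate the second part of $\omega$. On $B\setminus U$ we have $|u|^p\le2^p|v|^q$. By (3.5) and (5.1),

$$
\nu\int_{\Omega\setminus\Lambda}\rho^2|v|^q\le C\nu\sigma+C\nu\varepsilon^{-\ell}\big((\sigma/\nu)^{p/q}+\sigma\big)\le C\varepsilon\sigma .
$$

Thus $\int\omega|v|^q<\sigma$, and $\lambda=0$. Hence $u_\varepsilon=u\in\mathcal H\cap L^p$ solves $(\mathcal P_\varepsilon)$, and

$$
\varepsilon^{-N}\mathcal F_\varepsilon(u)=\theta\int|v|^q\to\sum_{i=1}^mc_i .
$$

It remains to prove (1.1). Test the equation with $\varphi u/\sqrt{|u|^2+\delta^2}$, where $0\le\varphi\in C_c^\infty(\mathbb R^N)$, and let $\delta\to0$. This gives Kato's inequality for the extension of $|u|$ by zero:

$$
-\varepsilon^2\Delta|u|\le(C+|u|^{p-2})|u|\quad\text{in }\mathbb R^N .
$$

The rescaled functions $|u|^p$ are equi-integrable, because the profiles are precompact in $L^p$ and $\int_{\Omega\setminus\Lambda}|u|^p\le C\sigma$. By (2.2), $|u(x)|\le C\|u\|_{L^p(B_\varepsilon(x))}$. For $x\notin\Lambda^{r/2}$ this is at most $C\sigma^{1/p}$. For $x\in\Lambda^{r/2}$, (6.1) bounds it by

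$$
C\exp\Big(-\frac\gamma\varepsilon\min\big(r,\min_i|x-x^i_\varepsilon|\big)\Big).
$$

These two bounds imply (1.1). ∎

## 7. Proof of the nonexistence theorem

Integrals are now taken with respect to the usual measures. We first show that an exterior solution of finite action with small Cauchy data is small in the scale-invariant norm. The proof uses the classical Emden–Fowler variables and Pohozaev's identity.

**Lemma 7.1** (Propagation of smallness to infinity). *Let $N\ge3$ and $2<p<2^*$. Let $w_n$ solve $-\Delta w_n=|w_n|^{p-2}w_n$ in $\{|x|>3\}$, with $Dw_n\in L^2$ and $w_n\in L^p$. If $|w_n|+|Dw_n|\to0$ uniformly on $\partial B_4$, then*

$$
\sup_{|x|\ge5}|x|^2|w_n(x)|^{p-2}\to0 .
$$

*Proof.* We omit the index $n$. Let $\alpha=\frac2{p-2}$, $\mu=\alpha(\alpha+2-N)$ and $t_0=\log4$. Writing $w(x)=|x|^{-\alpha}\psi(\log|x|,x/|x|)$, we have

$$
\psi_{tt}-2s\psi_t+\Delta_{\mathbb S}\psi+\mu\psi+|\psi|^{p-2}\psi=0,\qquad s>0 .
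$$

With integrals over $\mathbb S=\mathbb S^{N-1}$, set

$$
M=\int_{\mathbb S}|\psi|^2,\qquad\mathcal E=\int_{\mathbb S}\frac{|\psi_t|^2-|D_{\mathbb S}\psi|^2+\mu|\psi|^2}2+\frac{|\psi|^p}p .
$$

Testing the equation with $\psi_t$ and with $\psi$ gives

$$
\mathcal E'=2s\int_{\mathbb S}|\psi_t|^2,\qquad2\mathcal E+\tfrac12M''-sM'=2\int_{\mathbb S}|\psi_t|^2-2\theta\int_{\mathbb S}|\psi|^p .
$$

Hence the function $\mathrm e^{-2st}(\mathcal E-\frac s2M')$ has derivative $2s\theta\,\mathrm e^{-2st}\int_{\mathbb S}|\psi|^p$. This function is monotone, and it is integrable because $Dw\in L^2$ and $w\in L^p$. It therefore tends to $0$, and

$$
\frac s2M'(t)=\mathcal E(t)+2s\theta\int_t^\infty\mathrm e^{-2s(\tau-t)}\int_{\mathbb S}|\psi(\tau)|^p\,d\tau.\tag{7.1}
$$

Suppose that $\mathcal E(t_1)>0$ for some $t_1$. Then $M$ increases on $[t_1,\infty)$, and (7.1) gives $M'\ge cM^{p/2}$ there. So $M$ blows up in finite time, which is impossible. Thus $\mathcal E(t_0)\le\mathcal E\le0$ on $[t_0,\infty)$, and

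$$
2s\int_{t_0}^\infty\!\!\int_{\mathbb S}|\psi_t|^2\le-\mathcal E(t_0)\to0\qquad(n\to\infty).
$$

The oscillation of $\sqrt M$ on intervals of length $2$ therefore tends to $0$ uniformly.

Suppose that, along a subsequence, $M(t_n)=\delta$ for some $t_n\ge t_0$ and a fixed $\delta>0$. Integrating (7.1) over $[t_n,t_n+1]$ gives $o(1)\ge c\delta^{p/2}$, a contradiction. Since $M(t_0)\to0$, it follows that $\sup_{t\ge t_0}M\to0$.

Integrating (7.1) over $[t,t+1]$ now shows that $\int_{t+h}^{t+1}\int_{\mathbb S}|\psi|^p\to0$ uniformly in $t\ge t_0$, for each $h\in(0,1)$. We conclude by (2.2) and scaling. ∎

*Proof of theorem 2.* Choose $V\in C^1(\mathbb R^N)$ positive on $B_3$, with $V(0)<4$ and

$$
V(x)=\frac{(3-|x|)_+^2}{|x|^2}\qquad\text{for }|x|\ge1 .
$$

Then $2V+x\cdot\nabla V\le0$ for $|x|\ge1$. By scaling, $\mathcal C$ is a multiple of a positive power of $V$ on $B_3$, so $B_1$ is a well.

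Assume that sequences as in the statement exist, and write $u=u_n$, $\varepsilon=\varepsilon_n$. Fix $R$ such that, for large $n$,

$$
|u|^{p-2}\le\tfrac12\min_{\bar B_{5/2}}V\qquad\text{outside }B_{R\varepsilon}(x_n).
$$

*Step 1: the tail is small.* By Kato's inequality, comparison and interior estimates, $u$ and $Du$ are exponentially small on $\{\frac32\le|x|\le2\}$. Let $w=\zeta u$, where the smooth function $\zeta$ vanishes on $B_{3/2}$ and equals $1$ outside $B_2$. Then $w$ solves the equation up to an exponentially small error supported in this annulus.

We test with $x\cdot\nabla w+\frac{N-2}2w$; finiteness of the action justifies the usual cutoff at infinity. This gives

$$
\Big(\frac Np-\frac{N-2}2\Big)\int|w|^p=\int\Big(V+\frac12x\cdot\nabla V\Big)|w|^2+O(\mathrm e^{-c/\varepsilon})\le C\mathrm e^{-c/\varepsilon}.
$$

By interior estimates, $|u|+|Du|$ is exponentially small on $\{|x|\ge\frac52\}$. Lemma 7.1 thus applies to $\varepsilon^{-2/(p-2)}u$. For large $n$ we obtain

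$$
|u|^{p-2}\le V+\varepsilon^2\frac{(N-2)^2}{8|x|^2}\qquad\text{outside }B_{R\varepsilon}(x_n).\tag{7.2}
$$

*Step 2: the solution has a positive component.* We have $\int\varepsilon^2|Du|^2+V|u|^2=\int|u|^p\le C\varepsilon^N$, and $p$ is subcritical. Along a subsequence, $x_n\to x_*\in\bar\Lambda$ and $u(x_n+\varepsilon\,\cdot)$ converges locally uniformly to a solution $w_*\in H^1(\mathbb R^N)$ of the limiting problem at $x_*$. Its action is at most $\inf_\Lambda\mathcal C\le\mathcal C(x_*)$.

If $w_*=0$, then (7.2) holds on all of $\mathbb R^N$. Testing the equation with $u$ and using Hardy's inequality gives $u=0$, which contradicts the convergence of the action.

So $w_*$ is a groundstate. Since $A=0$, it is a constant multiple of a positive function. After multiplying $u$ by a constant phase, $h=\operatorname{Re}u$ is positive on $\bar B_{R\varepsilon}(x_n)$ and satisfies

$$
-\varepsilon^2\Delta h+Vh=|u|^{p-2}h .
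$$

Testing with the negative part of $h$, and using (7.2) and Hardy's inequality, we get $h\ge0$. By the strong maximum principle, $h>0$. Therefore

$$
-\varepsilon^2\Delta h\ge h^{p-1}\qquad\text{in }\{|x|>3\}.
$$

When $1<p-1\le\frac N{N-2}$, this inequality has no positive solution in any exterior domain (see [3]). This contradiction proves the theorem. ∎

## References

1. S. Alama and Y. Y. Li, *Existence of solutions for semilinear elliptic equations with indefinite linear part*, J. Differential Equations 96 (1992).
2. G. Arioli and A. Szulkin, *A semilinear Schrödinger equation in the presence of a magnetic field*, Arch. Ration. Mech. Anal. 170 (2003).
3. S. N. Armstrong and B. Sirakov, *Nonexistence of positive supersolutions of elliptic equations via the maximum principle*, Comm. Partial Differential Equations 36 (2011); arXiv:1005.4885.
4. A. Bahri and H. Berestycki, *A perturbation method in critical point theory and applications*, Trans. Amer. Math. Soc. 267 (1981).
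5. D. Bonheure, M. Nys and J. Van Schaftingen, *Properties of groundstates of nonlinear Schrödinger equations under a weak constant magnetic field*, J. Math. Pures Appl. 124 (2019); arXiv:1607.00170.
6. H. Brezis and T. Kato, *Remarks on the Schrödinger operator with singular complex potentials*, J. Math. Pures Appl. 58 (1979).
7. H. Brezis and L. Nirenberg, *Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents*, Comm. Pure Appl. Math. 36 (1983).
8. J. Byeon and L. Jeanjean, *Standing waves for nonlinear Schrödinger equations with a general nonlinearity*, Arch. Ration. Mech. Anal. 185 (2007).
9. J. Byeon and Z.-Q. Wang, *Standing waves with a critical frequency for nonlinear Schrödinger equations, II*, Calc. Var. Partial Differential Equations 18 (2003).
10. S. Cingolani, L. Jeanjean and S. Secchi, *Multi-peak solutions for magnetic NLS equations without non-degeneracy conditions*, ESAIM Control Optim. Calc. Var. 15 (2009); arXiv:0710.3227.
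11. J.-M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).
12. M. del Pino and P. Felmer, *Local mountain passes for semilinear elliptic problems in unbounded domains*, Calc. Var. Partial Differential Equations 4 (1996).
13. J. Di Cosmo and J. Van Schaftingen, *Semiclassical stationary states for nonlinear Schrödinger equations under a strong external magnetic field*, J. Differential Equations 259 (2015); arXiv:1312.5467. We refer to the arXiv text.
14. Y. Ding and T. Xu, *Localized concentration of semi-classical states for nonlinear Dirac equations*, Arch. Ration. Mech. Anal. 216 (2015); arXiv:1412.6643.
15. S. Fournais, L. Le Treust, N. Raymond and J. Van Schaftingen, *Semiclassical Sobolev constants for the electro-magnetic Robin Laplacian*, J. Math. Soc. Japan 69 (2017); arXiv:1603.02810.
16. S. Fournais and N. Raymond, *Optimal magnetic Sobolev constants in the semiclassical limit*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016); arXiv:1411.5554.
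17. D. Hundertmark and B. Simon, *A diamagnetic inequality for semigroup differences*, J. Reine Angew. Math. 571 (2004).
18. Yu. A. Kordyukov, *Semiclassical spectral analysis of the Bochner–Schrödinger operator on symplectic manifolds of bounded geometry*, Anal. Math. Phys. 12 (2022).
19. V. Moroz and J. Van Schaftingen, *Semiclassical stationary states for nonlinear Schrödinger equations with fast decaying potentials*, Calc. Var. Partial Differential Equations 37 (2010); arXiv:0902.0722.
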